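# Non-random Model Diagnostics for Censored Regression via Averaged Randomized Survival Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized survival probabilities (RSPs) allow any residual test to be applied to censored data, but the p-value changes whenever the residuals are redrawn, and power is lost. Averaging the replicated p-values removes the randomness. The null distribution of the average depends on the test and on the unknown censoring distribution, and Li, Wu and Feng left its determination open. In this paper, we prove that one bootstrap procedure estimates this distribution for all tests simultaneously. The key fact is that a relative error $\varepsilon$ in the censoring distribution moves the law of the average by at most $\varepsilon/4$ in a smooth metric, whatever the test and the sample size. For a fully specified model, we obtain the rate $n^{-1/4}$ uniformly over all tests and show that it is optimal. For fitted Weibull, log-logistic, log-normal and Cox regressions, the bootstrap is consistent uniformly over all tests once an arbitrarily small fixed amount of noise is included in the randomization. There, censoring may depend on covariates, and its distribution needs only a consistent estimate, at no particular rate. Finally, for a specified model, we quantify the local power that every single-draw test must lose and show that averaging recovers all of it.

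**Keywords:** goodness-of-fit, residual diagnostics, average p-value, bootstrap, Cox model

**Abbreviations:** AFT, accelerated failure time; RSP, randomized survival probability; NRSP, normalized RSP; SW, Shapiro-Wilk.

## 1. Introduction

Residuals are useful because the analyst is free to choose what to look for in them. Censoring takes this freedom away, since the distribution of the usual residuals depends on how the data were censored. Li, Wu and Feng [1] restored it by redrawing the survival probability of each censored observation from its conditional distribution. Under the true model, the resulting RSPs are independent and uniform, so any test designed for complete data can be applied to them.

The randomization has two costs. Two analysts with the same data obtain different p-values. In addition, the simulations in [1] show that goodness-of-fit tests based on RSPs are less powerful than a test designed for censored data. The authors observed that averaging the p-value over replicated residuals appears to remove both costs. The average is not uniform, and they asked for its null distribution and for valid non-random p-values. The same question had been raised for count regression [2].

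A natural answer is to simulate from the fitted model with an estimated censoring distribution. This fails for general statistics of censored data. For example, the number of censored observations fluctuates on the scale $\sqrt n$, and its mean cannot be estimated more accurately than that. Bootstrap results are therefore usually proved for one statistic at a time, by finding its limit distribution.

This paper shows that averaged p-values need no such case-by-case analysis. Our results are as follows.

1. The null distribution of the average is stable under changes of the censoring distribution, with a bound that holds for every test and every sample size (Theorem 1).
2. For a specified model, this distribution can be estimated for all tests at once, at the optimal rate $n^{-1/4}$ (Theorem 2).
3. For fitted AFT and Cox models, the bootstrap is consistent for all tests at once when a small amount of noise is averaged out together with the imputation (Theorem 3). Every residual test thus yields an asymptotically valid non-random p-value.
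4. For a specified model, a single draw of RSPs loses an explicit fraction of the information, whereas a calibrated average attains the power bound of the censored data (Theorem 4).

Section 2 reviews existing methods. Section 3 treats specified models, Section 4 treats fitted models, and Section 5 studies power. Section 6 discusses the scope of the results. The appendix proves a lemma on parameter estimation.

## 2. Review of Existing Methods for Combining Replicated Test p-values

Let $T_i^*$ be the failure time of subject $i=1,\ldots,n$, and let $C_i$ be the censoring time. Covariates $x_i$ are treated as fixed, and all the $T_i^*$ and $C_i$ are independent. We observe $T_i=\min(T_i^*,C_i)$ and $d_i=1\{T_i^*\le C_i\}$. Write $S_i$ for the continuous survival function of $T_i^*$, $F_i=1-S_i$, $\Lambda_i=-\log S_i$, and $G_i(t)=P(C_i\le t)$. The **RSP** of [1] is

$$R_i=\begin{cases}S_i(T_i),& d_i=1,\\ U_i\,S_i(T_i),& d_i=0,\end{cases}$$

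where the $U_i$ are independent and uniform on $(0,1)$. The **NRSP** residual is $\Phi^{-1}(R_i)$. Related imputed residuals appear in [3, 4].

Some rules combine replicated p-values without using their joint distribution. Twice the average is a valid p-value [5, 6], and exchangeability does not allow a smaller factor [7]. The summary $p_{\min}$ used in [1] is Simes's statistic. For $J$ replicates under general dependence, its validity requires the factor $\sum_{r\le J}1/r$ [8]. Rules of this kind can be very conservative.

Other methods estimate the distribution of the combined statistic. The closest is rank-transformed subsampling, due to Guo and Shah [9]. It applies to a wide class of randomized tests, but it assumes a known null limit for a single replicate and convergence of the combined statistic to a limit distribution. Posterior predictive p-values, which are also conditional means of p-values, are analysed for asymptotically normal statistics in [10] and calibrated by simulation in [11].

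For the Cox model, resampling has been justified for particular statistics, such as cumulative sums of martingale residuals [12]. The model-based bootstrap has been studied for coefficient estimates [13, 14]. Approximate co-sufficient sampling [15, 16] permits an arbitrary statistic, but it is randomized and is developed for parametric null hypotheses. We know of no earlier non-random calibration that holds uniformly over tests when the censoring distribution, or the baseline hazard, is unknown.

Our proofs use several known tools. One is that a sparse random subset of independent variables explains little of the variance of any function of them; see Galicza and Pete [17]. We also use the Efron-Stein inequality [18] and the Gaussian logarithmic Sobolev inequality [19]. Noise is used in [15] to perturb an estimator; we add it to the residuals and then average it out.

## 3. Average p-values under a Specified Model

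### 3.1 Definition of the Average p-value

In this section the $S_i$ are given and the $G_i$ are unknown. A **test** is any measurable function $p$ of $R=(R_1,\ldots,R_n)$ with values in $[0,1]$, small values being evidence against the model. It may depend on $n$, on the covariates, and on auxiliary random numbers, which we integrate out. Examples are the SW p-value of the NRSP residuals, an ANOVA p-value, and the indicator that either exceeds $0.05$.

The **average p-value** is the limit of the mean of replicated values,

$$\bar p=\mathbb E[p(R)\mid \text{data}].$$

Given the data, $R$ has the conditional distribution of $(S_i(T_i^*))_{i\le n}$. Hence

$$\bar p=\mathbb E[f\mid\text{data}],\qquad f=p\big(S_1(T_1^*),\ldots,S_n(T_n^*)\big).\tag{1}$$

Let $H$ be the null distribution function of $\bar p$. Let $\hat H$ be the same function computed with estimated censoring distributions; it can be obtained by simulation. For $\eta\ge0$, the **calibrated p-value** is

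$$\hat p_\eta=\hat H(\bar p+\eta).$$

This is a non-random function of the data. The small allowance $\eta$ protects against atoms of $H$.

We compare distributions on $[0,1]$ by the Lévy distance $\rho$ and by

$$D(H,\tilde H)=\sup\Big\{\Big|\int\psi\,dH-\int\psi\,d\tilde H\Big|:\ \psi'\text{ is 1-Lipschitz}\Big\}.$$

A piecewise quadratic step that falls from 1 to 0 over an interval of length $\delta$ has $|\psi''|\le4/\delta^2$. Therefore $H(x)\le\tilde H(x+\delta)+4D/\delta^2$, and symmetrically. Taking $\delta^3=4D$ gives

$$\rho\le(4D)^{1/3}.\tag{2}$$

### 3.2 Illustration of the Dependence on Censoring

The following test is unusually sensitive to censoring, and it will give our lower bound. Let $S_i(t)=e^{-t}$ and $G_i=G$, and fix $b>0$. Let $\chi=\prod_i\chi_i$, where $\chi_i=-1$ if $R_i\ge e^{-b}$ and $\chi_i=1$ otherwise. Put $\pi=P(\chi=1)$. Draw $p$ uniformly from $(0,\pi)$ if $\chi=1$ and from $(\pi,1)$ otherwise.

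Then $p$ is exactly uniform, and $\bar p=(2\pi+1)/4-\mathbb E[\chi\mid\text{data}]/4$. The sign $\chi_i$ is known unless subject $i$ is censored at a time $c<b$, in which case it is negative with probability $u(c)=1-e^{-(b-c)}$. By independence,

$$\operatorname{Var}(\bar p)=\frac{\{1-\omega(G)\}^n-(\mathbb E\chi)^2}{16},\qquad \omega(G)=\int_{[0,b)}4u(c)\{1-u(c)\}e^{-c}\,dG(c).\tag{3}$$

Here $\mathbb E\chi$ does not depend on $G$. Despite the $n$th power, a relative change $\varepsilon$ in $\omega(G)$ changes the variance by only $O(\varepsilon)$. We now show that every test behaves in this way.

### 3.3 Proof of the Stability of the Null Distribution

**Theorem 1.** *Let $H$ and $\tilde H$ be the null distributions of $\bar p$ under the censoring distributions $(G_i)$ and $(\tilde G_i)$. For every $n$, every test and every $\varepsilon\in(0,1]$,*

$$D(H,\tilde H)\le\frac\varepsilon4+\frac12\sum_{i=1}^n\int\Big(|G_i-\tilde G_i|-\varepsilon\max(G_i,\tilde G_i)\Big)_+\,dF_i.\tag{4}$$

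*If $G_i\ge\tilde G_i$ for all $i$, then $H$ is smaller than $\tilde H$ in the convex order.*

In particular, if each $\tilde G_i$ agrees with $G_i$ up to relative error $\varepsilon$, then $D\le\varepsilon/4$ for all $n$.

**Proof.** We allow censoring times to be infinite. Write $V(G)=\mathbb E\bar p^2$ under $G=(G_i)$.

*Step 1: ordered censoring.* Suppose $G_i\ge\tilde G_i$ for all $i$. Couple the censoring times so that $C_i\le\tilde C_i$, independently over $i$ and independently of the failure times. Condition on all the censoring times. By (1), the two averages $\bar p$ and $\tilde{\bar p}$ are conditional expectations of $f$ given nested $\sigma$-fields. Thus $\bar p$ is a conditional expectation of $\tilde{\bar p}$, which proves the convex ordering. In a Taylor expansion of $\psi(\tilde{\bar p})$ around $\bar p$, the linear term has mean zero. Therefore

$$D(H,\tilde H)\le\tfrac12\mathbb E(\tilde{\bar p}-\bar p)^2=\tfrac12\{V(\tilde G)-V(G)\}.\tag{5}$$

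*Step 2: an additive bound.* In the same situation,

$$V(\tilde G)-V(G)\le\sum_i\int(G_i-\tilde G_i)\,dF_i.\tag{6}$$

To see this, extend the follow-up from $C_i$ to $\tilde C_i$ one subject at a time. The conditional expectations of $f$ form a martingale. At step $i$, nothing changes unless $T_i^*>C_i$. Given this event and the current information, the next value lies in $[0,1]$ and is constant on $\{T_i^*>\tilde C_i\}$. Its conditional variance is therefore at most the conditional probability of $\{T_i^*\le\tilde C_i\}$. So the $i$th increment has second moment at most $P(C_i<T_i^*\le\tilde C_i)$. Since $F_i$ is continuous, this is the $i$th term of (6).

*Step 3: a multiplicative bound.* We claim that

$$V((1-\varepsilon)G)-V(G)\le\varepsilon/4.\tag{7}$$

Censoring with distribution functions $(1-\varepsilon)G_i$ is obtained from $G$ by selecting each subject independently with probability $\varepsilon$ and revealing the failure times of the selected subjects. Given the data under $G$, the failure times are independent. Let $f=\sum_Bf_B$ be the orthogonal (Hoeffding) decomposition under this conditional product measure, indexed by subsets $B$ of subjects.

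After the revelation, the conditional expectation of $f$ is the sum of those $f_B$ for which all of $B$ was selected. The left side of (7) is therefore

$$\mathbb E\sum_{B\ne\emptyset}\varepsilon^{|B|}\,\mathbb E[f_B^2\mid\text{data}]\le\varepsilon\,\mathbb E\operatorname{Var}(f\mid\text{data})\le\varepsilon/4 .$$

*Step 4: the general case.* Let $G^0_i=\min(G_i,\tilde G_i)$. By Step 1, $V$ increases as censoring decreases. Together with (6) and (7), this gives

$$V(G^0)\le V\big(\min\{(1-\varepsilon)G,\tilde G\}\big)\le V(G)+\frac\varepsilon4+\sum_i\int\{(1-\varepsilon)G_i-\tilde G_i\}_+\,dF_i.$$

The same bound holds with $G$ and $\tilde G$ exchanged. Apply (5) to the pairs $(G,G^0)$ and $(\tilde G,G^0)$, and add the results. The two positive parts sum to the integrand in (4). ∎

### 3.4 Estimation of the Null Distribution at the Optimal Rate

Suppose that the $C_i$ have a common distribution $G$ on $[0,\tau]$, where $\tau$ is the end of the study, and that $S_i(\tau)\ge\kappa>0$. Put $\bar F=n^{-1}\sum_iF_i$. We estimate $G$ by

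$$\hat G(t)=\min\Big\{1,\ \sum_{i=1}^n\frac{(1-d_i)1\{T_i\le t\}}{\sum_jS_j(T_i)}\Big\}\quad(t<\tau),\qquad \hat G(\tau)=1.$$

Suprema over $p$ below range over all tests.

**Theorem 2.**

*(a) Let $G$ be any fixed distribution on $[0,\tau]$, and suppose that $d\bar F\le d\nu$ on $[0,\tau]$ for a finite measure $\nu$ not depending on $n$. Then $\mathbb E\sup_pD(H,\hat H)\to0$.*

*(b) If $\bar F\{t<\tau:0<G(t)\le g\}\le Kg$ for all $g>0$, then for every $n$,*

$$\mathbb E\sup_pD(H,\hat H)\le\Big(\frac14+\frac{9K}{\kappa^2}\Big)n^{-1/4}.$$

*(c) The rate in (b) is optimal. Take $S_i(t)=e^{-t}$ and $\tau=1$. For all large $n$, there are an exactly uniform p-value and two censoring distributions satisfying (b) with $K=2$, such that every estimator of $\operatorname{Var}(\bar p)$ has mean absolute error at least $c_0n^{-1/4}$ under one of them. Here $c_0>0$ is an absolute constant.*

The condition in (b) holds, for example, when the failure densities are bounded and $G$ starts with a density bounded away from zero. Variances of distributions on $[0,1]$ differ by at most $2D$, so (c) is also a lower bound for estimating $H$.

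**Proof.** Fix $t<\tau$, and let $Y$ be $n$ times the sum that defines $\hat G(t)$. It is a sum of independent variables in $[0,1/\kappa]$. Subject $i$ is censored in $dc$ with probability $S_i(c)\,dG(c)$, so $Y$ has mean $m=nG(t)$. Bernstein's inequality gives, for $y\ge\varepsilon m$,

$$P(|Y-m|\ge y)\le2\exp\Big(-\frac{\kappa y^2}{2m+y}\Big)\le2e^{-\kappa\varepsilon y/3}.$$

Integrating over $y\geq\varepsilon m$,

$$n\,\mathbb E\big(|\hat G(t)-G(t)|-\varepsilon G(t)\big)_+\le\frac6{\kappa\varepsilon}e^{-\kappa\varepsilon^2m/3}.$$

The left side is zero when $m=0$. The bound (4) is deterministic and does not involve the test, so we may substitute $\hat G$ into it and obtain

$$\mathbb E\sup_pD(H,\hat H)\le\frac\varepsilon4+\frac3{\kappa\varepsilon}\int_{\{t<\tau:\,G(t)>0\}}e^{-\kappa\varepsilon^2nG(t)/3}\,d\bar F(t).$$

For (a), the integral tends to zero for each fixed $\varepsilon$ by dominated convergence. For (b), the integral is at most $3K/(\kappa\varepsilon^2n)$, and we take $\varepsilon=n^{-1/4}$.

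For (c), use the test of Section 3.2 with $b=n^{-1/2}$, and put $a=n^{-1/4}$. Let $G^{(0)}$ have density $1/2$ on $[0,1)$ and an atom of mass $1/2$ at 1. Obtain $G^{(1)}$ by multiplying this density by $1+a$ on $[0,b)$ and by $1-a$ on $[b,2b)$. Both distribution functions are at least $t/2$, so (b) holds with $K=2$.

The $\chi^2$ divergence of $G^{(1)}$ from $G^{(0)}$ is $a^2b=1/n$. By Pinsker's inequality, the two laws of the data are within total variation $2^{-1/2}$. On the other hand, $n\omega(G^{(0)})\to1$ and $\omega(G^{(1)})=(1+a)\omega(G^{(0)})$. By (3), the two variances differ by $\{1+o(1)\}a/(16e)$. Le Cam's two-point inequality completes the proof. ∎

### 3.5 Model Diagnostics Based on Calibrated p-values

By (2), the next result applies under Theorem 2(a) or (b). It will also apply under Theorem 3.

**Corollary 1.** *Suppose that $\sup_p\rho(H,\hat H)\to0$ in probability under the null model.*

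*(a) For every fixed $\eta>0$ and every $\alpha\in(0,1)$,*
$$\limsup_{n\to\infty}\ \sup_p\ P(\hat p_\eta\le\alpha)\le\alpha.$$

*(b) If $H$ converges to a continuous distribution function along a sequence of tests, then $\hat p_0-H(\bar p)\to0$ in probability, and $\hat p_0$ is asymptotically uniform.*

**Proof.** If $\rho<\delta\le\eta$, then $\hat p_\eta\ge H(\bar p)-\delta$. Also $P\{H(\bar p)\le\alpha+\delta\}\le\alpha+\delta$. Letting $n\to\infty$ and then $\delta\to0$ proves (a). In (b), Pólya's theorem gives $\sup_x|\hat H(x)-H(x)|\to0$ in probability. ∎

The mean of $J$ replicates is within $(4J)^{-1/2}$ of $\bar p$ in $L^2$. The corollary therefore remains true for Monte Carlo versions in which $J$ and the number of bootstrap datasets tend to infinity.

If the model is specified and $p$ is exactly uniform, then $\hat H(x)\le2x$ by [5, 6]. Hence $\hat p_\eta\le2(\bar p+\eta)$, so calibration is never worse than the doubling rule by more than $2\eta$.

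## 4. Average p-values under Fitted AFT and Cox Models

### 4.1 Definition of the Bootstrap

Assume that the covariates have fixed dimension and are uniformly bounded, and that their empirical covariance matrix has eigenvalues at least $\kappa>0$. Assume that $C_i\le\tau$ and $P(C_i=\tau)\ge\kappa$. The $G_i$ may depend on the covariates. We consider two classes of models, with fixed true parameters.

* **AFT models.** Here $\Lambda_i(t)=A\{(\log t-\mu-\beta^\top x_i)/\sigma\}$, where $A(z)$ is $e^z$, $\log(1+e^z)$ or $-\log\Phi(-z)$. These are the Weibull, log-logistic and log-normal models. They are fitted by maximum likelihood.
* **The Cox model.** Here $\Lambda_i(t)=e^{\beta^\top x_i}\Lambda_0(t)$, where $\Lambda_0$ is unknown and continuous, and $0<\Lambda_0(\tau)<\infty$. It is fitted by partial likelihood and the Breslow estimator.

Let $\hat R_i$ be the RSP computed from the fitted cumulative hazard $\hat\Lambda_i$. Put $r_i=q(\hat R_i)$, where $q=\Phi^{-1}$ for AFT models and $q$ is the identity for the Cox model. A test is now any measurable function $p:\mathbb R^n\to[0,1]$, which may depend on the covariates. For a noise level $s\ge0$ and an independent $\xi\sim N(0,I_n)$, define

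$$\bar p=\mathbb E[p(r+s\xi)\mid\text{data}].$$

The noise is averaged out, so $\bar p$ is non-random. Any rescaling of the noisy residuals, or reflection of them into $(0,1)$, can be included in $p$.

Let $\hat G_i$ be estimated distributions on $[0,\tau]$ such that

$$\max_{i\le n}\int_0^\tau|\hat G_i(t)-G_i(t)|\,dt\to0\quad\text{in probability}.\tag{8}$$

If censoring does not depend on covariates, the Kaplan-Meier estimator of $G$, with any remaining mass placed at $\tau$, satisfies (8) [20]. Otherwise any uniformly consistent estimator may be used.

A bootstrap dataset is generated from independent $\tilde C_i\sim\hat G_i$. For an AFT model, failure times drawn from the fitted model are censored at $\tilde C_i$. For the Cox model, exponential times with rates $e^{\hat\beta^\top x_i}$ are censored at $\hat\Lambda_0(\tilde C_i)$. We refit the model and recompute $\bar p$, and we let $\hat H$ be its bootstrap distribution function.

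**Theorem 3.** *Under these assumptions, for every fixed $s>0$,*

$$\sup_p\rho(H,\hat H)\to0\quad\text{in probability},$$

*where the supremum is over all tests. With $s=0$, the same holds for the supremum over tests whose gradient is bounded by $L$ and is $L$-Lipschitz in the Euclidean norm, for any fixed $L$.*

A single replicate need not have a uniform p-value here. The calibration therefore also corrects the conservatism caused by using the same data for fitting and for checking.

### 4.2 Proof of the Consistency of the Bootstrap

For $s>0$, put $f(r)=\mathbb E\,p(r+s\xi)$. Differentiating the Gaussian density gives $\|\nabla f\|\le1/s$ and $\|\nabla^2f\|_{\rm op}\le1/s^2$. It therefore suffices to treat $\bar p=\mathbb E[f(r)\mid\text{data}]$, where $0\le f\le1$, $\|\nabla f\|\le L$, and $\nabla f$ is $L$-Lipschitz. All the bounds below depend on $f$ only through $L$.

We construct real and bootstrap data from the same independent unit exponentials $E_i$, which play the role of $\Lambda_i(T_i^*)$. A **configuration** consists of independent censoring levels $c_i\ge0$, independent of the $E_i$, together with a regression vector in the Cox case. It yields the data $t_i=\min(E_i,c_i)$ and $d_i=1\{E_i\le c_i\}$. The true configuration has $c_i=\Lambda_i(C_i)$ and regression vector $\beta$.

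In an AFT model, the fitted values $\hat\Lambda_i(T_i)$ are functions of $(t_j,d_j,x_j)_{j\le n}$, by equivariance of the maximum likelihood estimator. In the Cox model they are functions of $(t_je^{-\beta^\top x_j},d_j,x_j)_{j\le n}$, by invariance under changes of time scale. Define

$$\Delta_i=\hat\Lambda_i(T_i)-t_i,\qquad r_i=q\big(e^{-E_i-\Delta_i}\big).\tag{9}$$

We set $\Delta=0$ if the estimates do not exist, an event whose probability tends to zero. For a censored subject, $e^{-(E_i-c_i)}$ is uniform given the data. Thus (9) has the conditional distribution of the fitted residuals.

Consider a sequence of configurations $(\tilde c,\tilde\beta)$, coupled with the true one so that the pairs $(c_i,\tilde c_i)$ are independent over $i$ and independent of the $E_i$. We call it **neighbouring** if

* the $\tilde c_i$ are uniformly bounded and $\max_i\mathbb E|\tilde c_i-c_i|\to0$;
* in the Cox case, $\tilde\beta\to\beta$ and $\tilde c_ie^{-\tilde\beta^\top x_i}\le\Lambda_0(\tau)+o(1)$ uniformly.

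**Lemma 1.** *For a neighbouring sequence, $\|\tilde r-r\|\to0$ in probability, where the Euclidean norm is not normalized by $n$. In the true configuration, the parameter estimates are consistent and $\max_i\sup_{t\le\tau}|\hat\Lambda_i(t)-\Lambda_i(t)|\to0$ in probability.*

Lemma 1 is proved in the appendix. The next lemma says that a short extension of follow-up reveals little about a smooth function of a residual.

**Lemma 2.** *Let $U$ be uniform on $(0,1)$, let $a\in(0,1]$, and let $r=q(aU)$. Let $\mathcal G$ be generated by $U1\{U\ge1-\pi\}$. If $g$ has a bounded continuous derivative, then*

$$\operatorname{Var}\mathbb E[g(r)\mid\mathcal G]\le\lambda(\pi)\,\mathbb Eg'(r)^2,\qquad\lambda(\pi)=\min\{1,\,6/\log(1/\pi)\}.$$

**Proof.** Write $U=\Phi(N)$. The map $N\mapsto q(a\Phi(N))$ is 1-Lipschitz. This is clear for the identity. For $q=\Phi^{-1}$, its derivative is $aI(U)/I(aU)$, where $I=\Phi'\circ\Phi^{-1}$ is concave and vanishes at zero, so the derivative is at most 1. Hence $h(N)=g(r)-\mathbb Eg(r)$ satisfies $|h'(N)|\le|g'(r)|$.

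The Gaussian Poincaré and logarithmic Sobolev inequalities [19] state that $\mathbb Eh^2\le\mathbb Eh'^2$ and $\operatorname{Ent}(h^2)\le2\mathbb Eh'^2$. The first gives the bound with constant 1.

Now let $0<\pi\le1/2$ and $B=\{U\ge1-\pi\}$. Apply the entropy inequality

$$\mathbb E[h^2Y]\le\operatorname{Ent}(h^2)+\mathbb Eh^2\,\log\mathbb Ee^Y$$

to $Y=\log(1/\pi)1_B$, for which $\mathbb Ee^Y\le2$. This gives $\mathbb E[h^21_B]\le3\mathbb Eh'^2/\log(1/\pi)$. Finally,

$$\operatorname{Var}\mathbb E[h\mid\mathcal G]=\mathbb E[h^21_B]+\frac{(\mathbb E[h1_B])^2}{1-\pi}\le2\mathbb E[h^21_B].\qquad∎$$

**Proof of Theorem 3.** We first show that, for any neighbouring sequence,

$$\sup_f\mathbb E|\tilde{\bar p}-\bar p|\to0.\tag{10}$$

*Step 1: two auxiliary configurations.* Choose $\varepsilon_n\downarrow0$ such that the set $Q=\{i:|c_i-\tilde c_i|>\varepsilon_n\}$ satisfies $P(i\in Q)\le\varepsilon_n$ for all $i$. Define

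* $c_i^-=\min(c_i,\tilde c_i)$;
* $c_i^\circ=c_i$ if $i\notin Q$, and otherwise let $c_i^\circ$ be an independent draw from the law of $c_i$ given $i\notin Q$.

With regression vector $\beta$, both sequences are neighbouring. By Lemma 1, the residual vectors $r,\tilde r,r^-,r^\circ$ are within $o_P(1)$ of one another. By construction, $c^\circ$ is independent of $Q$, and hence so is $r^\circ$.

Let $\mathcal D,\tilde{\mathcal D},\mathcal D^-$ be the $\sigma$-fields generated by all the censoring variables and by the data censored at $c,\tilde c,c^-$, respectively. The extra censoring variables are independent of the $E_i$, so $\bar p=\mathbb E[f(r)\mid\mathcal D]$ and $\tilde{\bar p}=\mathbb E[f(\tilde r)\mid\tilde{\mathcal D}]$. Since $f$ is bounded and Lipschitz, replacing $r$ and $\tilde r$ by $r^-$ changes these averages by $o(1)$ in $L^1$. It remains to compare each of them with $\mathbb E[f(r^-)\mid\mathcal D^-]$. We do this for $\tilde{\mathcal D}$; the argument for $\mathcal D$ is identical.

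*Step 2: the additional follow-up.* Condition on $\mathcal D^-$. The residuals of subjects who have failed are then constants. The other residuals are $r_i^-=q(a_iU_i)$, where $a_i\in(0,1]$ is known and the $U_i=e^{-(E_i-c_i^-)}$ are independent and uniform. The larger $\sigma$-field $\tilde{\mathcal D}$ adds the variables $U_i1\{U_i\ge1-\pi_i\}$, with $\pi_i\le|\tilde c_i-c_i|$.

Apply the Efron-Stein inequality to $\mathbb E[f(r^-)\mid\tilde{\mathcal D}]$ as a function of these independent variables. By Jensen's inequality, its $i$th term can only increase if the other $U_j$ are revealed completely and held fixed. Lemma 2 then gives

$$\begin{aligned}\mathbb E\big(\mathbb E[f(r^-)\mid\tilde{\mathcal D}]-\mathbb E[f(r^-)\mid\mathcal D^-]\big)^2&\le\mathbb E\sum_i\lambda(\pi_i)\{\partial_if(r^-)\}^2\\&\le\lambda(\varepsilon_n)L^2+\mathbb E\sum_{i\in Q}\{\partial_if(r^-)\}^2.\end{aligned}$$

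*Step 3: the exceptional subjects.* Since $Q$ is independent of $r^\circ$, the last term is at most

$$2\,\mathbb E\sum_{i\in Q}\{\partial_if(r^\circ)\}^2+2\,\mathbb E\|\nabla f(r^-)-\nabla f(r^\circ)\|^2\le2\varepsilon_nL^2+2L^2\,\mathbb E\min\{4,\|r^--r^\circ\|^2\}.$$

This tends to zero, which proves (10).

*Step 4: the bootstrap configuration.* Hold the estimates fixed. The bootstrap has the configuration $\tilde c_i=\hat\Lambda_i(\tilde C_i)$, $\tilde\beta=\hat\beta$. Couple $\tilde C_i$ by quantiles with a fresh $C_i\sim G_i$, so that $\mathbb E|\tilde C_i-C_i|=\int|\hat G_i-G_i|\,dt$.

The $\Lambda_i$ are equicontinuous on $[0,\tau]$. By (8) and the second part of Lemma 1, there is a deterministic $\delta_n\to0$ such that, with probability tending to one, the bootstrap configuration meets the neighbouring conditions with all errors at most $\delta_n$. Since (10) holds along every neighbouring sequence, it holds uniformly over such configurations. The theorem follows from $\rho(H,\hat H)\le(\mathbb E|\tilde{\bar p}-\bar p|)^{1/2}$. ∎

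## 5. Power of Single and Averaged Tests

We return to the setting of Theorem 2(a). Consider the local alternatives in which the hazard of subject $i$ is multiplied by $1+n^{-1/2}k_i(t)$, where the $k_i$ are uniformly bounded. They include omitted covariates, non-linear effects and non-proportional hazards. Assume that the limits

$$I_j=\lim_{n\to\infty}\frac1n\sum_i\int k_i^2(1-G)^j\,dF_i,\qquad j=0,1,2,$$

exist and that $I_1>0$. Let $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 4.**

*(a) Every test of asymptotic level $\alpha$ that uses the data only through one draw of the RSPs has limiting power at most $\Phi(\sqrt{I_2}-z_\alpha)$.*

*(b) There is a test $p$, not depending on $G$, for which rejection when $\hat p_0\le\alpha$ has asymptotic size $\alpha$ and limiting power $\Phi(\sqrt{I_1}-z_\alpha)$. No level $\alpha$ test based on the censored data has greater limiting power, even if $G$ is known.*

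The best single-draw test thus has efficiency at most $I_2/I_1$. For exponential failure and censoring times, constant $k_i$ and censoring rate $c$, this ratio approaches $1/(1+c)$ as $\tau$ grows. At 50% censoring, using one draw costs at least as much as discarding a third of the sample.

**Proof.** Let $M_i(t)=1\{T_i^*\le t\}-\Lambda_i(\min(t,T_i^*))$. Since $\Lambda_i(\tau)$ is bounded, the likelihood ratio of the observed data of subject $i$ satisfies, uniformly,

$$\mathcal L_i=\{1+n^{-1/2}k_i(T_i)\}^{d_i}\exp\Big(-n^{-1/2}\!\int_0^{T_i}\!k_i\,d\Lambda_i\Big)=1+n^{-1/2}\!\int_0^{C_i}\!k_i\,dM_i+O(n^{-1}).$$

The $\mathcal L_i$ are independent with null mean 1. The total log-likelihood ratio is therefore $Z_{\rm obs}-I_1/2+o_P(1)$, where

$$Z_{\rm obs}=n^{-1/2}\sum_i\int_0^{C_i}k_i\,dM_i\ \Rightarrow\ N(0,I_1).$$

The Neyman-Pearson lemma gives the upper bound in (b).

The rule for drawing $R_i$ is the same under both hypotheses. Under the null, $R_i$ and $S_i(T_i^*)$ have the same joint distribution with the data. The likelihood ratio of $R_i$ is thus distributed as

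$$\mathbb E[\mathcal L_i\mid T_i^*]=1+n^{-1/2}\int k_i(1-G)\,dM_i+O(n^{-1}).$$

The integral has variance $\int k_i^2(1-G)^2\,dF_i$. The same argument, with $I_2$ in place of $I_1$, proves (a).

For (b), let $Z=n^{-1/2}\sum_i\int_0^\infty k_i\,dM_i$, viewed as a function of the $S_i(T_i^*)$, and take $p=\Phi(-Z/\sqrt{I_0})$. Given the data, $\sqrt n(Z-Z_{\rm obs})$ is a sum of independent centred terms with bounded fourth moments. The conditional variance of $Z-Z_{\rm obs}$ tends in probability to $I_0-I_1$. The central limit theorem gives

$$\bar p=\Phi\big(-Z_{\rm obs}/\sqrt{2I_0-I_1}\big)+o_P(1).$$

So $H$ has a continuous limit, and Corollary 1(b) gives $\hat p_0=\Phi(-Z_{\rm obs}/\sqrt{I_1})+o_P(1)$. By contiguity, this also holds under the alternative. There $Z_{\rm obs}\Rightarrow N(I_1,I_1)$ by Le Cam's third lemma, which gives the stated power. ∎

## 6. Conclusions and Discussions

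We have shown that the average of replicated RSP test p-values can be calibrated by one bootstrap procedure, whichever test is averaged. The reason is that a conditional expectation cannot be sensitive to a small change in the amount of follow-up. No limit distribution has to be derived, or even to exist. The analyst can choose any residual check in advance and obtain a non-random p-value that is asymptotically valid.

The results have limits. The level guarantees are asymptotic, and we report no simulations to guide the choice of $s$ and $\eta$ in small samples. For fitted models and non-smooth tests, including the SW test, Theorem 3 requires $s>0$. In the Cox model the noise is added on the probability scale, which blurs the most extreme residuals. A test may use the covariates freely, but it may use the fitted coefficients only through the residuals. Theorem 4 concerns specified models, and it does not assert that averaging improves every test against every alternative.

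It would be useful to determine the optimal rate for fitted models and to extend Theorem 3 to frailty models. Step 3 in the proof of Theorem 1 uses only the conditional independence of subjects, which suggests that similar results hold for interval censoring and for missing data.

## Appendix A. Proof of Lemma 1

The calculations below are carried out in an arbitrary neighbouring configuration, the true one being a special case. Tildes are used only when two configurations are compared. The letter $C$ denotes a generic constant.

We use the convexity lemma of [21]. Suppose that a concave function satisfies

$$\ell(u/\sqrt n)-\ell(0)=u^\top Z_n-\tfrac12u^\top J_nu+o_P(1)\quad\text{for each }u,$$

where $Z_n=O_P(1)$ and the eigenvalues of $J_n$ are bounded away from zero and infinity. Then, with probability tending to one, a maximizer exists, and it equals $n^{-1/2}\{J_n^{-1}Z_n+o_P(1)\}$.

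### A.1 AFT Models

*The estimates.* Put $z_i=A^{-1}(t_i)$ and $v_i=(1,x_i^\top,z_i)^\top$. Subjects with $t_i=0$ contribute nothing and have $\Delta_i=0$. A change of parameters replaces $z_i$ by $z_i+\gamma^\top v_i$, where the last coordinate of $\gamma$ satisfies $\gamma_*>-1$. Up to a constant, the log-likelihood is

$$\ell(\gamma)=\sum_i\Big[d_i\{\log(1+\gamma_*)+\log A'(z_i+\gamma^\top v_i)\}-A(z_i+\gamma^\top v_i)\Big].$$

It is concave, because the three error densities and their survival functions are log-concave. The $z_i$ are bounded above. Near $\gamma=0$, the first three derivatives of the $i$th term are bounded by $C(1+d_i|z_i|)^3$, which has bounded moments of all orders.

Each subject fails, with $z_i$ in a fixed compact interval, with probability bounded below. On that event the negative Hessian dominates a positive multiple of $v_iv_i^\top$. By the condition on the covariates, $J_n=-\mathbb E\nabla^2\ell(0)/n$ has eigenvalues bounded below. Thus

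$$\sqrt n\,\hat\gamma=J_n^{-1}n^{-1/2}\sum_i\psi_i+o_P(1),$$

where the $\psi_i$ are the independent, centred scores. This proves consistency. Joint continuity of $\Lambda_i(t)$ in $t\in[0,\tau]$, the covariates and the parameters gives the second assertion of the lemma.

Now compare the two configurations. If subject $i$ fails in both, its score and Hessian coincide. If it is censored in both, they are the values at $c_i$ and $\tilde c_i$ of bounded, equicontinuous functions. The remaining event has probability at most $\mathbb E|c_i-\tilde c_i|$. Hence $\max_i\mathbb E\|\psi_i-\tilde\psi_i\|^2\to0$ and $J_n-\tilde J_n\to0$. It follows that $\sqrt n(\hat\gamma-\tilde{\hat\gamma})\to0$ in probability.

*The residuals.* Let $g(y)=\Phi^{-1}(e^{-y})$, so that

$$r_i=g\{E_i+A(z_i+\hat\gamma^\top v_i)-A(z_i)\}.$$

We have $|g^{(j)}(y)|\le C(1+y^{-j})$ for $j=1,2$. In each of the three models, the first two $\gamma$-derivatives of $A(z_i+\gamma^\top v_i)$ are bounded by $Ct_i^{9/10}$ in a fixed neighbourhood of zero. Indeed, as $z\to-\infty$, the function $A$ decays exponentially or like a normal tail, and differentiation introduces only powers of $|z|$.

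Since $t_i\le E_i$ and $\max_iE_i^{-1/10}=O_P(n^{1/10})$, we get $\max_i|\Delta_i|/E_i\to0$ in probability. Taylor's theorem then gives

$$r_i=g(E_i)+B_i^\top\hat\gamma+O\{\|\hat\gamma\|^2(1+E_i^{-1/5})\},\qquad B_i=g'(E_i)A'(z_i)v_i.$$

The squared remainders sum to $O_P(n^{-1})$.

The vector $A'(z_i)v_i$ is a uniformly continuous function of $t_i$, and $\|B_i\|\le C(1+E_i^{-1/10})$. This envelope is square integrable, so $\max_i\mathbb E\|B_i-\tilde B_i\|^2\to0$. Together with $\hat\gamma=O_P(n^{-1/2})$ and $\sqrt n(\hat\gamma-\tilde{\hat\gamma})\to0$, this proves $\|r-\tilde r\|\to0$ in probability.

### A.2 The Cox Model

*Notation.* In this subsection $\beta$ denotes the regression vector of the configuration under consideration. Put $w_i=e^{\beta^\top x_i}$, and use the time scale on which the baseline hazard is 1. The observed times are then $T_i=t_i/w_i\le\tau_0+o(1)$, where $\tau_0=\Lambda_0(\tau)$.

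Let $N_i$ and $Y_i$ be the counting and at-risk processes, and let $M_i=N_i-\int Y_iw_i\,dt$. Write $N$ and $M$ for their sums over subjects. Define

$$W=\sum_iY_iw_i,\qquad \bar x=\frac{\sum_iY_iw_ix_i}W,\qquad y=\frac{\mathbb EW}n,\qquad m=\frac{\mathbb E\sum_iY_iw_ix_i}{\mathbb EW},$$

with $0/0=0$. Both $\bar x$ and $m$ are bounded.

Fix $a<\tau_0$. For large $n$, every subject is at risk at time $a$ with probability bounded below. The uniform law of large numbers for monotone processes gives $W/n-y\to0$ and $\bar x-m\to0$, uniformly on $[0,a]$ in probability. On this interval, $1/y$ and $m$ have uniformly bounded variation.

Times beyond $a$ contribute at most $C(\tau_0-a)+o(1)$ to each of three quantities: the variance of the normalized score, the expected normalized information, and $\mathbb E\int dN/W$. All limits below are obtained by letting $n\to\infty$ and then $a\uparrow\tau_0$.

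*Expansions.* The log partial likelihood is concave, with third derivatives of order $n$. The matrix

$$J_n=n^{-1}\sum_i\mathbb E\int(x_i-m)(x_i-m)^\top Y_iw_i\,dt$$

has eigenvalues bounded below, by the condition on the covariates. The martingale isometry and the convexity lemma give

$$h:=\sqrt n(\hat\beta-\beta)=J_n^{-1}n^{-1/2}\sum_i\int(x_i-m)\,dM_i+o_P(1).\tag{11}$$

Next expand

$$\hat\Lambda_i(T_i)=\int_0^{T_i}\frac{e^{\hat\beta^\top x_i}}{\sum_jY_je^{\hat\beta^\top x_j}}\,dN$$

around $\beta$. The integrand has logarithmic gradient $x_i-\bar x$ at $\beta$, and its second derivatives are at most $C/W$ nearby. Using $dN/W=dt+dM/W$ on $\{W>0\}$, we obtain, uniformly in $i$,

$$\sqrt n\,\Delta_i=w_i\Big\{X(T_i)+h^\top\!\int_0^{T_i}(x_i-m)\,dt\Big\}+o_P(1),\qquad X(t)=\sqrt n\int_0^t\frac{dM}W.\tag{12}$$

By Lenglart's inequality [20], uniformly on $[0,a]$,

$$X(t)=n^{-1/2}\sum_i\int_0^t\frac{dM_i}y+o_P(1).\tag{13}$$

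The martingales in (13) have jumps of order $n^{-1/2}$ and uniformly Lipschitz predictable variations. They are therefore tight and asymptotically equicontinuous [22, VI.4.13 and VI.3.26]. Equations (11) and (13), with the bound on $\mathbb E\int_a^\infty dN/W$, also prove the second assertion of the lemma.

*Comparison of two configurations.* We have $\max_i\mathbb E|T_i-\tilde T_i|\to0$. Consequently $1/y-1/\tilde y$ and $m-\tilde m$ tend to zero in $L^1[0,a]$, and $J_n-\tilde J_n\to0$.

Let $\varphi_i$ and $\tilde\varphi_i$ be deterministic functions on $[0,a]$ with uniformly bounded size and variation, such that $\max_i\int_0^a|\varphi_i-\tilde\varphi_i|\,dt\to0$. Then, for $t\le a$,

$$\max_i\mathbb E\Big(\int_0^t\varphi_i\,dM_i-\int_0^t\tilde\varphi_i\,d\tilde M_i\Big)^2\to0.\tag{14}$$

Indeed, these integrals are bounded, so convergence in mean suffices. The latent failure times $E_i/w_i$ and $E_i/\tilde w_i$ have bounded densities, and their ratio tends to 1 uniformly. Bounded variation controls the effect of this rescaling on $\varphi_i$. The censoring times differ by $o(1)$ in mean, which controls both the failure indicators and the compensators.

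The differences in (14) are independent and centred. Applying (14) to (11) gives $h-\tilde h\to0$ in probability. Applying it to (13), and using equicontinuity, gives $\sup_{t\le a}|X(t)-\tilde X(t)|\to0$ in probability. Equicontinuity and $n^{-1}\sum_i|T_i-\tilde T_i|\to0$ then give

$$\frac1n\sum_i\big\{X(\min(T_i,a))-\tilde X(\min(\tilde T_i,a))\big\}^2\to0\quad\text{in probability}.$$

It remains to control $X_a(t)=X(t)-X(\min(t,a))$, which involves times at which the risk set may be small. This martingale has predictable variation $n\,dt/W$ on $\{t>a,\ W>0\}$. Since $X_a(T_i)^2=\int Y_i\,d(X_a^2)$,

$$\frac1n\,\mathbb E\sum_iw_iX_a(T_i)^2=\frac1n\,\mathbb E\int W\,d(X_a^2)=\mathbb E\int_a^\infty1\{W>0\}\,dt\le\tau_0-a+o(1).$$

The same bound holds in the other configuration. Substituting these results into (12) and letting $a\uparrow\tau_0$ gives $\|\Delta-\tilde\Delta\|\to0$ in probability. Finally, $E_i+\Delta_i$ and $E_i+\tilde\Delta_i$ are non-negative, so (9) gives $\|r-\tilde r\|\le\|\Delta-\tilde\Delta\|$. ∎
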